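\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb CP}
\newcommand{\KLK}{\mathcal{KLK}}
\newcommand{\s}{\mathsf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{A local index theorem for hermitian intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernig, Fu, Solanes and Wannerer constructed the hermitian intrinsic volumes of a K\"ahler manifold from explicit curvature forms. We show that on a domain they are the coefficients of a single rescaled supertrace of the heat operator, weighted by bidegree. On a real submanifold they are determined by the spectra of the magnetic Hodge Laplacians. Hence the volumes of small tubes in complex space forms are spectral invariants, and tubes about linear subspaces of $\CP^n$ are determined by their spectra. These statements follow from a local index theorem that realizes a dense space of smooth curvature measures, on any oriented riemannian manifold, as limits of heat supertraces.
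\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Tubes and the heat equation}

By Weyl's theorem \cite{We}, the volume of a thin tube about a submanifold of euclidean space depends only on the induced metric. Donnelly \cite{Do} showed that for a closed submanifold the spectra of the Laplacians on forms already suffice. The reason is an extension of Patodi's cancellation \cite{Pa}: in suitably weighted alternating sums of heat traces, the leading terms are the total Lipschitz-Killing curvatures. See also \cite{GS}.

In Alesker's theory \cite{Al}, these integrals are the values of canonical smooth valuations, the intrinsic volumes $\mu_k$. Here we ask which other valuations come from the heat equation.

Most valuations vanish on a closed manifold, or agree there with a combination of the $\mu_k$, so boundaries are essential. A \emph{domain} in a riemannian manifold $M$ will be a compact submanifold $A$ of full dimension with smooth, possibly empty, boundary. Let $\Box_A=dd^*+d^*d$ act on complex forms on $A$ with the absolute boundary conditions $\iota_\nu u=\iota_\nu du=0$, where $\nu$ is the outer unit normal. We write $\Str$ for the trace on even forms minus the trace on odd forms. Throughout the paper,
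\[
\hbar:=\sqrt{4\pi t}.
\]

\subsection{The K\"ahler case}

Bernig, Fu, Solanes and Wannerer \cite{BFSW} attached to every K\"ahler manifold $M$ an algebra of valuations $\KLK(M)$. It is spanned by the hermitian intrinsic volumes $\mu^M_{k,p}$, which in $\C^n$ are those of \cite{BF}. Their definition involves carefully chosen constants. Our first theorem shows that the heat operator produces these valuations by itself. Let $\Pi_{p,q}$ be the projection onto forms of bidegree $(p,q)$.

\begin{maintheorem}\label{thmA}
Let $A$ be a domain in a K\"ahler manifold $M$. For all $x,y\in\C$,
\[
\lim_{t\to0}\sum_{p,q}(\hbar x-1)^p(\hbar y-1)^q\,\Tr\big(\Pi_{p,q}e^{-t\Box_A}\big)
=\sum_{k,p}\Big(\frac{x+y}2\Big)^{k-2p}(xy)^p\,\mu^M_{k,p}(A).
\]
\end{maintheorem}

The polynomials on the right are linearly independent, so every $\mu^M_{k,p}(A)$ is recovered. The case $x=y$ is the riemannian statement.

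The projections $\Pi_{p,q}$ do not preserve the boundary conditions, so Theorem \ref{thmA} is not a statement about eigenvalues alone. To obtain one we use the K\"ahler form $F$ as a magnetic field. This also allows us to treat real submanifolds of any dimension.

Let $A\subset M$ be a compact submanifold, possibly with boundary. Let $\mathcal L\to A$ be a hermitian line bundle with a unitary connection of curvature $-\sqrt{-1}\,cF|_A$, where $c\ne0$ is real. Such a bundle exists if the class of $cF/2\pi$ is integral. For $\ell\in\mathbb Z$, let $\Box^p_{A,\ell}$ be the magnetic Hodge Laplacian on $p$-forms with values in $\mathcal L^\ell$, cf.\ \cite{EGHP}. It is defined like $\Box_A$, with $d$ replaced by the exterior covariant derivative. Finally, put $\tau^M_{k,q}=\sum_p\binom pq\mu^M_{k,p}$. These valuations also span $\KLK(M)$.

\begin{maintheorem}\label{thmB}
For each $i\geq0$, the sum
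\[
\sum_p(-1)^p\binom pi\Tr e^{-t\Box^p_{A,\ell}}
\]
has an asymptotic expansion in powers of $\hbar$ whose coefficients are polynomials in $\ell$. The monomial $\ell^j\hbar^e$ does not occur if $e<j-i$. The coefficient of $\ell^{2q}\hbar^{2q-i}$ is
\[
(-1)^{i+q}\Big(\frac c{4\pi}\Big)^{2q}\,\tau^M_{i+2q,q}(A).
\]
In particular, the spectra of the $\Box^p_{A,\ell}$ determine $\mu(A)$ for every $\mu\in\KLK(M)$.
\end{maintheorem}

Every simply connected complex space form carries such a line bundle. Fix one, and call two submanifolds \emph{magnetically isospectral} if their operators $\Box^p_{\cdot,\ell}$ have the same spectra for all $p$ and $\ell$.

\begin{corollary}\label{cor}
\begin{enumerate}
\item The tubes of radius $r$ about two magnetically isospectral submanifolds of a complex space form have the same volume for all small $r$.
\item Let $n\geq2$, and let $T\subset\CP^n$ be a solid tube with nonempty boundary about a linear subspace. Every domain magnetically isospectral to $T$ is congruent to $T$.
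\end{enumerate}
\end{corollary}

\subsection{Local setting}

Both theorems are instances of a riemannian result. Call a smooth curvature measure $\Phi$ \emph{polynomial} if it is given by differential forms that depend polynomially on the unit normal vector (Definition \ref{def:poly}). These curvature measures are dense among all smooth ones. They include the curvature measures of \cite{BFSW} and all invariant curvature measures of isotropic spaces. Write $\Phi(A,f)$ for the integral of a function $f$ against the measure $\Phi(A,\cdot)$.

\begin{maintheorem}\label{thmC}
Let $\Phi$ be a polynomial curvature measure on an oriented riemannian manifold $M$. There are differential operators $Q_0,\dots,Q_N$ on the forms of $M$ such that
\[
\Phi(A,f)=\lim_{t\to0}\sum_{j=0}^N\hbar^j\,\Str\big(fQ_je^{-t\Box_A}\big)
\]
for every domain $A\subset M$ and every $f\in C^\infty(M)$.
\end{maintheorem}

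The operators do not depend on $A$, so the whole boundary term of $\Phi$ is generated by the boundary conditions. The correspondence between operators and curvature measures is explicit, see Theorem \ref{thm:index}.

\subsection{Our approach}

A double form of type $(k,k)$ acts on differential forms through $k$ exterior and $k$ interior multiplications. Counting these factors shows that most terms in a heat supertrace vanish. At a boundary point we count only the factors tangent to the boundary. What survives is the difference between the Robin and Dirichlet heat kernels of a half-space. This difference is a gaussian integral over the outer normal ray, and its moments are the constants used in \cite{BFSW}.

The counting argument is due to Patodi \cite{Pa} and Getzler \cite{Ge}. For manifolds with boundary, the unweighted supertrace was computed by Gilkey \cite{Gi75}. Related supertraces were studied by Gilkey, Kirsten and Vassilevich \cite{GKV} and by Br\"uning and Ma \cite{BM}. The gaussian formalism is that of Mathai and Quillen \cite{MQ}. Our contribution is the treatment of general weights and of the magnetic coupling, together with the identification of the limits.

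The analysis involved is classical, and the results complement the main theorem of \cite{BFSW} rather than supersede it. In particular we do not recover the Alesker product, and we treat only smooth boundaries.

\section{Background}

\subsection{Curvature measures and double forms}

We follow the conventions of \cite[Sections 2 and 3]{BFSW}, with complex coefficients. Let $M$ be oriented and riemannian of real dimension $m$, with sphere bundle $\pi\colon SM\to M$. Forms $\phi\in\Omega^m(M)$ and $\psi\in\Omega^{m-1}(SM)$ define the smooth curvature measure
\[
[\phi,\psi](A,f)=\int_Af\phi+\int_{\operatorname{nc}(A)}\pi^*f\cdot\psi,
\]
where $\operatorname{nc}(A)$ is the normal cycle. Taking $f=1$ gives a smooth valuation. Multiples of the contact form $\alpha$ do not contribute.

A double form of type $(p,q)$ is a section of $\bigwedge^pT^*M\otimes\bigwedge^qT^*M$. Products are taken factor by factor, so forms of type $(k,k)$ commute with each other. The metric $\s g$ has type $(1,1)$. The curvature tensor $\s R$ has type $(2,2)$, and equals $\s g^2/2$ on the unit sphere.

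On $SM$ we use double forms whose second factor is pulled back from $M$. At $\xi\in SM$ put $\bm\alpha^\vee=1\otimes\xi^\flat$ and $\bm\omega(X;Y)=\langle X^V,Y\rangle$, where $X^V$ is the vertical part of $X$. We identify $\psi\otimes\vol_M$ with $\psi$.

If $E\subset T_xM$ has orthonormal basis $e_1,\dots,e_k$, we write
\[
\{\s T\}_E:=\s T(e_1,\dots,e_k;e_1,\dots,e_k),
\]
where only the component of type $(k,k)$ is evaluated. For a submanifold $Z$ we abbreviate $\{\s T\}_Z=\{\s T\}_{T_xZ}$. If $\s B$ has type $(1,1)$, then $\{\s B^k/k!\}_E=\det(\s B|_E)$.

\subsection{Hermitian intrinsic volumes}\label{sec:hiv}

Let $M$ be K\"ahler with $m=2n$, and let $\s F(X;Y)=\langle JX,Y\rangle$ be the K\"ahler form viewed as a double form of type $(1,1)$. Let $\omega_j$ be the volume of the unit ball of $\mathbb R^j$. By \cite[Section 3.5 and Definition 6.1]{BFSW}, the valuation $\mu^M_{k,p}$ is induced by the curvature measure
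\begin{equation}\label{eq:Delta}
\Delta^M_{k,p}=\Big[\s P_{k,p}\wedge e^{\s R/2\pi},\ \sum_{j\geq0}\frac{\bm\alpha^\vee\wedge\s P_{k,p}\wedge e^{\s R/2\pi}\wedge\bm\omega^j}{(j+1)!\,\omega_{j+1}}\Big].
\end{equation}
Here and below, only the components of types $(m,m)$ and $(m-1,m)$ are retained. The double form $\s P_{k,p}$, denoted $\bm\phi_{k,p}/(k+1)!$ in \cite{BFSW}, has type $(k,k)$. It is a universal algebraic expression in $\s g$ and $J$.

In $\C^n$ one obtains the valuations $\mu_{k,p}$ of \cite{BF}, by \cite[Proposition 6.3]{BFSW}. For a real $k$-plane $E$, let $\pm\sqrt{-1}\cos\theta_i$, $1\le i\le\lfloor k/2\rfloor$, be the eigenvalues of $\s F|_E$, omitting one zero if $k$ is odd. By \cite[Section 3]{BF}, for convex bodies $K\subset E$,
\begin{equation}\label{eq:tasaki}
\tau_{k,q}(K)=\sigma_q\big(\cos^2\theta_1,\dots,\cos^2\theta_{\lfloor k/2\rfloor}\big)\vol_k(K),
\end{equation}
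where $\sigma_q$ is the elementary symmetric function.

\subsection{Heat coefficients}\label{sec:heat}

Let $A$ be a compact riemannian manifold of dimension $m$, and let $r$ be the distance to $\partial A$. Let $D$ be an operator of Laplace type on a vector bundle $V$ with connection. We impose mixed boundary conditions
\begin{equation}\label{eq:mixed}
\Pi_-u=0,\qquad\Pi_+\nabla_ru+Su=0,
\end{equation}
where $\Pi_\pm$ are complementary projections of $V|_{\partial A}$ and $S=\Pi_+S\Pi_+$. Let $Q$ be a differential operator of order at most $d$.

At an interior point $o$ we use normal coordinates and any frame of $V$. At a boundary point $o$ we use normal coordinates of $\partial A$ together with $r$, and a frame in which $\Pi_\pm$ are constant and $\nabla_r=\partial_r$. Write
\[
D=-g^{ij}\partial_i\partial_j+B^i\partial_i+C,\qquad Q=\sum_{|\beta|\le d}Q_\beta\partial^\beta.
\]
We regard the jets of these data at $o$ as variables, with the following weights:
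\[
\begin{array}{c|cccccc}
\text{variable}&\partial^\gamma g^{ij}\ (\gamma\ne0)&\partial^\gamma B^i&\partial^\gamma C&\partial^\gamma S&\Pi_\pm&\partial^\gamma Q_\beta\\\hline
\text{weight}&|\gamma|&1+|\gamma|&2+|\gamma|&1+|\gamma|&0&d-|\beta|+|\gamma|
\end{array}
\]
Our only analytic input is the standard outcome of the parametrix construction of Greiner and Seeley \cite{Gr,Se}. See \cite[Section 1.11]{Gi95} and \cite{BG90,BG92}.

\begin{theorem}\label{thm:heat}
As $t\to0$,
\[
\Tr(Qe^{-tD})\sim\sum_{w\geq0}\hbar^{w-m-d}\int_Aa_w+\sum_{w\geq0}\hbar^{w-(m-1)-d}\int_{\partial A}b_w.
\]
The values $a_w(o)$ and $b_w(o)$ are traces of noncommutative polynomials in the above variables, homogeneous of weight $w$. The variables $\partial^\gamma S$ and $\Pi_\pm$ occur only in $b_w$. Each monomial contains exactly one jet of $Q$, as its leftmost factor. The polynomials depend only on $m,d,w$, and in particular not on the rank of $V$.
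\end{theorem}

We need these polynomials in one special case. Put $G(\xi)=e^{-\pi|\xi|^2}$.

\begin{lemma}\label{lem:model}
Suppose that $V$ has rank one and that $Q=\partial^\beta$ with $|\beta|=d$. Suppose that all variables of positive weight vanish, except for $C$ and $S$. Let $b^+_w$ and $b^-_w$ be the boundary coefficients for $\Pi_+=1$ and for $\Pi_-=1$ respectively. Then, as formal series in $\hbar$,
\begin{align}
\sum_w\hbar^wa_w&=e^{-\hbar^2C/4\pi}\,(\partial^\beta G)(0),\label{eq:model1}\\
\sum_w\hbar^w(b_w^+-b_w^-)&=e^{-\hbar^2C/4\pi}\int_0^\infty e^{\hbar\rho S}\,(\partial^\beta G)(-\rho\nu)\,d\rho.\label{eq:model2}
\end{align}
\end{lemma}

\begin{proof}
By locality we may compute on the flat half-space $\{(y,r):r\geq0\}$, with $C$ and $S$ constant. The potential contributes the factor $e^{-tC}$, so assume $C=0$. The free heat kernel is $G_t(x-x')$, where $G_t(x)=\hbar^{-m}G(x/\hbar)$. This gives \eqref{eq:model1}.

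Suppressing the argument $y-y'$, the Dirichlet and Robin kernels are
\begin{align*}
K^-&=G_t(r-r')-G_t(r+r'),\\
K^+&=G_t(r-r')+G_t(r+r')+2S\int_0^\infty e^{Sz}G_t(r+r'+z)\,dz.
\end{align*}
Integration by parts gives
\[
K^+-K^-=-2\int_0^\infty e^{Sz}(\partial_rG_t)(y-y',r+r'+z)\,dz.
\]
Apply $\partial^\beta$ in the variable $(y,r)$, restrict to the diagonal, and integrate over $r\geq0$. The result is $\int_0^\infty e^{Sz}(\partial^\beta G_t)(0,z)\,dz$. Substituting $z=\hbar\rho$ and using $\partial_r=-\nu$ yields \eqref{eq:model2}.
\end{proof}

\section{Gaussian curvature measures}

\subsection{The construction}

\begin{definition}
A \emph{symbol of type $(k,d)$} is a smooth section $\s q$ of $\operatorname{Sym}^dTM\otimes\bigwedge^kT^*M\otimes\bigwedge^kT^*M$. In an orthonormal frame its components $\s q_{i_1\dots i_d}$ are double forms of type $(k,k)$. For $\xi\in T_xM$ put
\[
\s H_{\s q}(\xi):=\sum\s q_{i_1\dots i_d}\,(\partial_{i_1}\cdots\partial_{i_d}G)(\xi).
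\]
The curvature measure associated with $\s q$ is
\[
\Phi_{\s q}:=\Big[\s H_{\s q}(0)\wedge e^{\s R/2\pi},\ \int_0^\infty\bm\alpha^\vee\wedge\s H_{\s q}(\rho\xi)\wedge e^{\s R/2\pi+\rho\bm\omega}\,d\rho\Big].
\]
\end{definition}

Let $A$ be a domain, and let $\s L(X;Y)=\langle\nabla_X\nu,Y\rangle$ be the second fundamental form of $\partial A$. Since $\nu^*\bm\omega=\s L$,
\begin{multline}\label{eq:domain}
\Phi_{\s q}(A,f)=\int_Af\,\big\{\s H_{\s q}(0)\wedge e^{\s R/2\pi}\big\}_A\\
+\int_{\partial A}f\int_0^\infty\big\{\s H_{\s q}(\rho\nu)\wedge e^{\s R/2\pi+\rho\s L}\big\}_{\partial A}\,d\rho.
\end{multline}
The right side makes sense on any compact riemannian manifold $A$ with boundary, orientable or not. In that setting we take it as the definition of $\Phi_{\s q}(A,f)$.

A symbol of type $(k,0)$ is a double form $\s T$, and then $\s H_{\s T}=G\,\s T$. Since
\[
\int_0^\infty e^{-\pi\rho^2}\rho^j\,d\rho=\frac1{(j+1)\,\omega_{j+1}},
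\]
equation \eqref{eq:Delta} says that
\begin{equation}\label{eq:DeltaPhi}
\Delta^M_{k,p}=\Phi_{\s P_{k,p}}.
\end{equation}

\subsection{Restrictions}

The first part of the next lemma is Weyl's computation in gaussian form. Compare \cite[Sections 4.5 and 4.6]{BFSW}.

\begin{lemma}\label{lem:restrict}
Let $\s T$ have type $(k,k)$, and let $A\subset M$ be a compact submanifold, possibly with boundary.
\begin{enumerate}
\item $\Phi_{\s T}(A,f)$ equals the expression \eqref{eq:domain} formed with the induced metric of $A$ and with $\s T|_A$.
\item $\Phi_{\s T}(A,f)$ depends on $\s T$ only through the function $E\mapsto\{\s T\}_E$ on tangent $k$-planes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $\dim A<m$. Let $Z$ be either the interior or the boundary of $A$, and put $e=m-1-\dim Z$. Let $N_x$ be the normal space of $A$. The cone $C_x$ of outer normals at $x\in Z$ is $N_x$ in the first case, and $\mathbb R_{\geq0}\nu+N_x$ in the second. For $\xi\perp T_xZ$ let $\s L_\xi(X;Y)=\langle\nabla_X\xi,Y\rangle$ be the corresponding second fundamental form of $Z$.

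On the part of $\operatorname{nc}(A)$ over $Z$ we have $\bm\omega=\s L_\xi+\bm\sigma$. The second factor of $\bm\sigma$ is orthogonal to $T_xZ$ and to $\xi$, and on the fibers $\bm\sigma$ is the round metric. Thus $\bm\sigma^{e+1}=0$. No other factor involves differentials along the fibers, so only terms containing $\bm\sigma^e$ contribute. On a fiber, $\bm\alpha^\vee\wedge\bm\sigma^e/e!$ is the volume form of the fiber tensored with that of $(T_xZ)^\perp$. Using polar coordinates in $C_x$, the contribution of $Z$ is therefore
\[
\int_Zf\int_{C_x}G(\xi)\,\big\{\s T\wedge e^{\s R^M/2\pi+\s L_\xi}\big\}_Z\,d\xi.
\]
Let $b_1,b_2,\dots$ be an orthonormal basis of $N_x$. By the Gauss equation, on $T_xZ$ we have
\[
\int_{N_x}G(\eta)\,e^{\s L_\eta}\,d\eta=\exp\Big(\frac1{4\pi}\sum_i\s L_{b_i}^2\Big)=\exp\frac{\s R^A-\s R^M}{2\pi}.
\]
Integrating over $N_x$ first gives the two terms of \eqref{eq:domain}.

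(2) A symmetric form of type $(1,1)$ is a linear combination of forms $\theta\otimes\theta$. An algebraic curvature tensor is a linear combination of squares of symmetric forms of type $(1,1)$. At each point, the exponentials in \eqref{eq:domain} are therefore combinations of forms $\eta\otimes\eta$ with $\eta$ decomposable. For such $\eta$ of the complementary degree, $\{\s T\wedge(\eta\otimes\eta)\}_Z=|\eta|^2\{\s T\}_{\ker\eta}$.
\end{proof}

\subsection{Polynomial curvature measures}

The Levi-Civita connection identifies $T_\xi SM$ with $T_xM\oplus\xi^\perp\subset T_xM\oplus T_xM$.

\begin{definition}\label{def:poly}
A form $\psi\in\Omega^{m-1}(SM)$ is \emph{polynomial} if it is the restriction of a smooth family of polynomial maps $T_xM\to\bigwedge^{m-1}(T_xM\oplus T_xM)^*$ of bounded degree. A curvature measure is \emph{polynomial} if it equals $[\phi,\psi]$ with $\psi$ polynomial.
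\end{definition}

Expansion in spherical harmonics shows that polynomial forms are $C^\infty$-dense on compact sets. Invariant forms on an isotropic space are polynomial. Indeed, their components at $x$ lie in finitely many isotypic components of $C^\infty(S_xM)$ under the isotropy group. These components are finite dimensional because the action is transitive. They are also preserved by the Laplacian of $S_xM$, so they consist of polynomials.

\begin{proposition}\label{prop:poly}
The polynomial curvature measures are exactly the finite sums of curvature measures $\Phi_{\s q}$.
\end{proposition}

\begin{proof}
Each $\Phi_{\s q}$ is polynomial, since $\s H_{\s q}$ is $G$ times a polynomial. Conversely, by the usual properties of Hermite polynomials, $G$ times any polynomial with values in forms of type $(k,k)$ is a finite sum of functions $\s H_{\s q}$.

Let $\psi$ be polynomial. Let $\psi_k$ be its component of lowest horizontal degree $k$, and put $j=m-1-k$. We claim that
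\begin{equation}\label{eq:U}
\psi_k=\bm\alpha^\vee\wedge\s U(\xi)\wedge\bm\omega^j/j!
\end{equation}
for a polynomial $\s U$ with values in forms of type $(k,k)$. Consider a term $\eta\wedge\zeta$, where $\eta\in\bigwedge^kT_x^*M$ acts on horizontal vectors and $\zeta\in\bigwedge^jT_x^*M$ acts on vertical ones. For $Y_1,\dots,Y_j\perp\xi$ we have
\[
\xi^\flat\wedge{*}(\xi^\flat\wedge\zeta)\wedge Y_1^\flat\wedge\dots\wedge Y_j^\flat=\pm\zeta(Y_1,\dots,Y_j)\vol_M,
\]
with a sign depending only on $j$ and $k$. So this term corresponds to $\s U=\pm\eta\otimes{*}(\xi^\flat\wedge\zeta)$, and \eqref{eq:U} follows by linearity.

Decompose $\s U=\sum\s U_e$ into homogeneous parts, and put
\[
\s H=G\sum_ec_e\s U_e,\qquad c_e^{-1}=\frac1{j!}\int_0^\infty e^{-\pi\rho^2}\rho^{j+e}\,d\rho.
\]
Write $\s H$ as a sum of functions $\s H_{\s q}$. The boundary term of the corresponding sum of the $\Phi_{\s q}$ is $\psi_k$ plus terms containing $\s R$. Those terms are polynomial and have horizontal degree at least $k+2$. Subtracting and repeating, we reduce to $\psi=0$. Finally, $[\phi,0]=\Phi_{\s q}$ for $\s q=\phi\otimes\vol_M$.
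\end{proof}

\section{Double forms as operators}

\subsection{The filtration}\label{sec:filtration}

Let $e_i$ be an orthonormal basis of $T_xM$. Denote by $\varepsilon_i$ and $\iota_i$ the corresponding exterior and interior multiplications on $\bigwedge^\bullet T_x^*M\otimes\C$. To a double form $\s T$ of type $(k,k)$ we associate the operator
\[
\widehat{\s T}:=\sum_{\substack{i_1<\dots<i_k\\ j_1<\dots<j_k}}\s T(e_{i_1},\dots,e_{i_k};e_{j_1},\dots,e_{j_k})\,\varepsilon_{i_1}\cdots\varepsilon_{i_k}\iota_{j_k}\cdots\iota_{j_1}.
\]
To a symbol of type $(k,d)$ we associate the differential operator
\[
\Op(\s q):=\sum\widehat{\s q}_{i_1\dots i_d}\,\nabla^d_{e_{i_1},\dots,e_{i_d}}.
\]
An endomorphism has \emph{degree} at most $N$ if it is a combination of products of at most $N$ of the operators $\varepsilon_i,\iota_i$.

\begin{lemma}\label{lem:algebra}
Let $\s T,\s T'$ and $\s B$ have types $(k,k)$, $(k',k')$ and $(1,1)$.
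\begin{enumerate}
\item The operator $\widehat{\s T}\,\widehat{\s T'}-\widehat{\s T\wedge\s T'}$ has degree less than $2k+2k'$.
\item The pointwise supertrace $\str$ vanishes in degrees less than $2m$. If $k=m$, then $\str\widehat{\s T}=(-1)^m\{\s T\}_M$.
\item The operator $\sum_k\widehat{\s B^k}/k!$ is the algebra endomorphism of $\bigwedge^\bullet T_x^*M\otimes\C$ that equals $1+\widehat{\s B}$ on $1$-forms. In particular $\widehat{\s g^i}/i!=\binom pi$ on $p$-forms.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo lower degree all generators anticommute. In (1), moving the $k'$ exterior multiplications past the $k$ interior ones gives the sign $(-1)^{kk'}$. Interchanging the two blocks of interior multiplications gives the same sign, so the signs cancel.

For (2), write the exterior algebra as a graded tensor product of $m$ factors of dimension two. On the $i$-th factor, the operators $1,\varepsilon_i,\iota_i,\varepsilon_i\iota_i$ have supertraces $0,0,0,-1$.

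In (3), use the metric to regard $\s B$ as an endomorphism. Both operators are then equivariant under $\mathrm{GL}(m,\C)$, so by density we may assume that $\s B$ is diagonal, with entries $b_i$. In that case both equal $\prod_i(1+b_i\varepsilon_i\iota_i)$.
\end{proof}

At a boundary point we take $e_m=-\nu$. The \emph{tangential degree} counts only the generators with $i<m$. Put $\Pi_+=\iota_m\varepsilon_m$ and $\Pi_-=\varepsilon_m\iota_m$, and let $\s T^\top$ be the restriction of $\s T$ to $T_x\partial A$. Then $\widehat{\s T}-\widehat{\s T^\top}$ has tangential degree less than $2k$, and $\widehat{\s T^\top}$ commutes with $\Pi_\pm$. By the proof of (2), the supertrace vanishes in tangential degrees less than $2(m-1)$, and
\begin{equation}\label{eq:strbdry}
\str\big(\widehat{\s T^\top}\,\Pi_\pm\big)=\pm(-1)^{m-1}\{\s T\}_{\partial A}\qquad\text{if }k=m-1.
\end{equation}

\subsection{The magnetic Hodge Laplacian}

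Let $A$ be a compact riemannian manifold with boundary. Let $\mathcal L$ be a hermitian line bundle with a unitary connection of curvature $-\sqrt{-1}\,\s K$. We regard the $2$-form $\s K$ as a double form of type $(1,1)$.

On forms with values in $\mathcal L^\ell$ we have $d=\sum\varepsilon_i\nabla_i$ and $d^*=-\sum\iota_i\nabla_i$. Hence $\Box_{A,\ell}=\nabla^*\nabla-\sum\varepsilon_i\iota_j(\nabla^2_{e_i,e_j}-\nabla^2_{e_j,e_i})$, which is the Weitzenb\"ock formula
\begin{equation}\label{eq:weitz}
\Box_{A,\ell}=\nabla^*\nabla+\widehat{\Ric}-2\widehat{\s R}+\sqrt{-1}\,\ell\,\widehat{\s K}.
\end{equation}

Suppose that $\iota_mu=0$ along $\partial A$. Differentiating in a tangential direction $e_a$ gives $\iota_m\nabla_au=\sum_b\s L(e_a;e_b)\iota_bu$. Therefore $\iota_mdu=\Pi_+\nabla_ru-\widehat{\s L}u$. So the absolute boundary conditions have the form \eqref{eq:mixed}, with
\begin{equation}\label{eq:S}
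S=-\widehat{\s L}\,\Pi_+.
\end{equation}

\section{The local index theorem}

We keep the notation of the last subsection. The operator $\Op(\s q)$ acts on twisted forms through the tensor product connection.

\begin{theorem}\label{thm:index}
Let $\s q$ be a symbol of type $(k,d)$ on $A$, and let $f\in C^\infty(A)$. Then $\Str(f\Op(\s q)e^{-t\Box_{A,\ell}})$ has an asymptotic expansion in powers of $\hbar$ whose coefficients are polynomials in $\ell$. The coefficient of $\ell^j\hbar^e$ vanishes for $e<j-k-d$. For $e=j-k-d$ it equals
\[
\frac{(-1)^{k+d}}{j!}\Big(\frac{\sqrt{-1}}{4\pi}\Big)^j\,\Phi_{\s q\wedge\s K^j}(A,f).
\]
In particular,
\begin{equation}\label{eq:limit}
\lim_{t\to0}(-\hbar)^{k+d}\Str\big(f\Op(\s q)e^{-t\Box_A}\big)=\Phi_{\s q}(A,f).
\end{equation}
\end{theorem}

\begin{proof}
Replacing $\s q$ by $f\s q$, we may assume $f=1$. We apply Theorem \ref{thm:heat} with $D=\Box_{A,\ell}$ and $Q=\Op(\s q)$. Multiplying $Q$ on the left by the parity operator turns the traces there into supertraces.

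Fix a point $o$. If $o$ is an interior point, put $m'=m$. If $o$ is a boundary point, put $m'=m-1$ and let ``degree'' mean tangential degree.

\emph{Step 1: choice of frames.} At an interior point we trivialize $TA$ and $\mathcal L$ by parallel transport along the geodesics from $o$. At a boundary point we first do this within $\partial A$, for $T\partial A$ and $\mathcal L$. We then add $e_m=-\nu$ and extend by parallel transport along the normal geodesics. These frames satisfy the requirements of Section \ref{sec:heat}.

Write $\nabla_i=\partial_i+\Gamma_i$ on twisted forms. All variables of Theorem \ref{thm:heat} are now polynomials in $\ell$ with values in the endomorphisms of the exterior algebra. This proves that the heat coefficients are polynomials in $\ell$.

We filter these polynomials by giving $\ell^jX$ the \emph{order} $2j+\deg X$. The order is subadditive under products. Each $\Gamma_i$ is a combination of $\ell$ and of the operators $\varepsilon_a\iota_b$. So $\Gamma_i$ and all its derivatives have order at most $2$. At an interior point, $\Gamma_i(o)=0$. At a boundary point, $\Gamma_i(o)$ is a combination of the $\varepsilon_a\iota_m$ and $\varepsilon_m\iota_a$, and so has order at most $1$. If we give $\partial^\gamma\Gamma_i(o)$ the weight $1+|\gamma|$, its order is in all cases strictly less than twice its weight.

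\emph{Step 2: orders of the variables.} We use \eqref{eq:weitz} and \eqref{eq:S}.
\begin{itemize}
\item The derivatives of $g^{ij}$ are scalars of positive weight.
\item $B^i$ is $-2g^{ij}\Gamma_j$ plus a scalar. It has order at most $1$ at $o$, and its derivatives have order at most $2$.
\item All jets of $C$ have order at most $4$. Modulo order at most $2$ we have $C(o)\equiv-2\widehat{\s R}+\sqrt{-1}\,\ell\widehat{\s K}$.
\item All jets of $S$ have order at most $2$, and $\Pi_\pm$ have order $0$.
\item A jet of $Q$ of weight $w$ is a sum of products of total weight $w$. Each product consists of one jet of $\widehat{\s q}$, scalar factors, and jets of $\Gamma$. Its order is at most $2k$ if $w=0$, and less than $2k+2w$ if $w>0$.
\end{itemize}
It follows that a monomial of weight $w$ has order at most $2k+2w$. The order is strictly smaller unless the monomial involves only
\begin{equation}\label{eq:survivors}
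Q_\beta(o)\ \ (|\beta|=d),\qquad C(o),\qquad S(o),\qquad\Pi_\pm.
\end{equation}

\emph{Step 3: vanishing.} The coefficient of $\ell^j$ in a monomial of weight $w$ has degree at most $2(k+w-j)$. By Section \ref{sec:filtration}, its supertrace is zero unless $w\geq m'+j-k$. The monomial appears in the expansion with the power $\hbar^e$, where $e=w-m'-d$. This gives the vanishing for $e<j-k-d$.

When $e=j-k-d$, only the class of the monomial modulo order less than $2k+2w$ matters. So we may set all variables other than \eqref{eq:survivors} to zero, and compute in the associated graded algebra.

\emph{Step 4: the leading term.} Let $o$ be a boundary point. In the graded algebra each double form may be replaced by its restriction to $\partial A$. By Lemma \ref{lem:algebra}(1), the resulting operators multiply like double forms. In particular they commute with each other, and they commute with $\Pi_\pm$.

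The universal polynomial therefore reduces to $\Pi_+$ times its rank one Robin version plus $\Pi_-$ times its rank one Dirichlet version. These are evaluated at
\[
C=-2\s R+\sqrt{-1}\,\ell\s K,\qquad S=-\s L,
\]
and at the principal coefficients $\s q_{i_1\dots i_d}$ of $Q$. By \eqref{eq:strbdry}, the supertrace takes the difference of the two versions. That difference is given by \eqref{eq:model2}.

Hence the terms $\ell^j\hbar^{j-k-d}$, $j\geq0$, of the boundary density add up to
\[
(-1)^{m-1}\hbar^{1-m-d}\int_0^\infty\Big\{\s H_{\s q}(-\rho\nu)\wedge\exp\Big(\frac{\hbar^2\s R}{2\pi}-\hbar\rho\s L-\hbar\kappa\s K\Big)\Big\}_{\partial A}d\rho,
\]
where $\kappa:=\sqrt{-1}\,\hbar\ell/4\pi$. We have $\s H_{\s q}(-\xi)=(-1)^d\s H_{\s q}(\xi)$. Only the component of type $(m-1-k,m-1-k)$ of the exponential contributes. For fixed $\kappa$, this component is homogeneous of degree $m-1-k$ in $-\hbar$. So the expression equals
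\[
(-\hbar)^{-k-d}\int_0^\infty\big\{\s H_{\s q}(\rho\nu)\wedge e^{\kappa\s K}\wedge e^{\s R/2\pi+\rho\s L}\big\}_{\partial A}\,d\rho.
\]

At an interior point, the same argument with \eqref{eq:model1} and Lemma \ref{lem:algebra}(2) gives
\[
(-\hbar)^{-k-d}\,\big\{\s H_{\s q}(0)\wedge e^{\kappa\s K}\wedge e^{\s R/2\pi}\big\}_A.
\]
Expanding $e^{\kappa\s K}$ and comparing with \eqref{eq:domain} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Proposition \ref{prop:poly}, $\Phi$ is a finite sum of curvature measures $\Phi_{\s q}$. Let $Q_j$ be $(-1)^j$ times the sum of the operators $\Op(\s q)$, taken over those symbols whose type satisfies $k+d=j$. Now apply \eqref{eq:limit}.
\end{proof}

\section{The K\"ahler-Lipschitz-Killing algebra}

Let $M$ be a K\"ahler manifold.

\begin{proposition}\label{prop:gen}
Let $A\subset M$ be a compact submanifold, possibly with boundary. For $a,b\in\C$ put $\s B=a\s g+b\s F$. Then
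\[
\Phi_{\s B^k/k!}(A,f)=\sum_pa^{k-2p}(a^2+b^2)^p\,\Delta^M_{k,p}(A,f).
\]
\end{proposition}

\begin{proof}
Evaluate \eqref{eq:DeltaPhi} on a flat $k$-dimensional ball $K\subset E\subset\C^n$. By Lemma \ref{lem:restrict}(1), $\mu_{k,p}(K)=\{\s P_{k,p}\}_E\vol_k(K)$. So \eqref{eq:tasaki} becomes
\[
\sum_p\binom pq\{\s P_{k,p}\}_E=\sigma_q\big(\cos^2\theta_1,\dots,\cos^2\theta_{\lfloor k/2\rfloor}\big).
\]
This identity is algebraic, so it holds in each tangent space of $M$. Hence
\begin{align*}
\{\s B^k/k!\}_E=\det(\s B|_E)&=\sum_qa^{k-2q}b^{2q}\,\sigma_q\big(\cos^2\theta_1,\dots,\cos^2\theta_{\lfloor k/2\rfloor}\big)\\
&=\sum_pa^{k-2p}(a^2+b^2)^p\,\{\s P_{k,p}\}_E.
\end{align*}
The claim follows from Lemma \ref{lem:restrict}(2) and \eqref{eq:DeltaPhi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For a $1$-form $u$ we have $\widehat{\s F}u=u\circ J$. Take
\[
a=\frac{x+y}2,\qquad b=-\sqrt{-1}\,\frac{x-y}2,
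\]
so that $a^2+b^2=xy$. Then $\widehat{\s B}$ is multiplication by $x$ on $(1,0)$-forms and by $y$ on $(0,1)$-forms. By Lemma \ref{lem:algebra}(3),
\[
\sum_{p,q}(1-\hbar x)^p(1-\hbar y)^q\,\Pi_{p,q}=\sum_k(-\hbar)^k\,\widehat{\s B^k}/k!.
\]
Compose with $e^{-t\Box_A}$ and take the supertrace. By \eqref{eq:limit}, the result tends to $\sum_k\Phi_{\s B^k/k!}(A,1)$. Proposition \ref{prop:gen} identifies this limit.
\end{proof}

Inserting a function $f$ into the traces gives the same formula with $\Delta^M_{k,p}(A,f)$ in place of $\mu^M_{k,p}(A)$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Theorem \ref{thm:index} on $A$, with $\s K=c\s F|_A$ and $\s q=\s g^i/i!$. By Lemma \ref{lem:algebra}(3), $\Op(\s q)=\binom pi$ on $p$-forms. This gives the expansion and the vanishing statement. By Lemma \ref{lem:restrict}(1), the coefficient of $\ell^{2q}\hbar^{2q-i}$ is
\[
(-1)^{i+q}\Big(\frac c{4\pi}\Big)^{2q}\Phi_{\s T}(A,1),\qquad\s T=\frac{\s g^i\wedge\s F^{2q}}{i!\,(2q)!},
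\]
where $\Phi_{\s T}$ is formed in $M$. Comparing the coefficients of $a^ib^{2q}$ in Proposition \ref{prop:gen} shows that $\Phi_{\s T}(A,1)=\tau^M_{i+2q,q}(A)$. Finally, a polynomial in $\ell$ is determined by its values at the integers, so all these coefficients are determined by the spectra.
\end{proof}

\section{Complex space forms}

In a complex space form, $\KLK(M)$ is the algebra of all smooth valuations invariant under holomorphic isometries \cite[Section 7]{BFSW}. By Theorem \ref{thmB}, each such valuation takes the same value on magnetically isospectral submanifolds.

\begin{proof}[Proof of Corollary \ref{cor}]
(1) For small $r$, the volume of the tube of radius $r$ about $A$ is $\int_M\chi(A\cap B(x,r))\,dx$. This is an invariant smooth valuation of $A$ \cite{BFS}.

(2) Normalize the holomorphic sectional curvature to $4$, and let $A$ be magnetically isospectral to $T$. On $\Sigma=\partial A$ let $L$ be the shape operator, and put
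\[
h=\tr L,\qquad V=J\nu,\qquad\lambda=\langle LV,V\rangle.
\]

The integrals over $\Sigma$ of $1$, $h$, $h^2-|L|^2$ and $h-\lambda$ are invariant smooth valuations of $A$. Up to constant factors, they are given by the product of $\bm\alpha^\vee$ with
\[
\s g^{2n-1},\qquad\s g^{2n-2}\wedge\bm\omega,\qquad\s g^{2n-3}\wedge\bm\omega^2,\qquad\big((J\xi)^\flat\otimes(J\xi)^\flat\big)\wedge\s g^{2n-3}\wedge\bm\omega.
\]
The operator $\Box^0_{A,0}$ is the Neumann Laplacian. Since $\CP^n$ is Einstein, its heat coefficient $b_2$ is a nonzero multiple of $13h^2+2|L|^2$ plus a constant \cite{BG90}. So the integrals of $1,h,h^2,|L|^2$ and $\lambda$ are the same for $A$ and $T$. The mean curvature of $\partial T$ is constant. By the equality case of the Cauchy-Schwarz inequality, $h$ is constant on $\Sigma$, with the same value.

Let $\varphi$ be the tangential part of $J$ on $\Sigma$. Then $\nabla^\Sigma V=\varphi L$ and $\operatorname{div}V=0$. Moreover,
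\begin{align*}
\Ric^\Sigma(V,V)&=2(n-1)+h\lambda-|LV|^2,\\
\tfrac12|\varphi L-L\varphi|^2&=|L|^2-|LV|^2+\tr(\varphi L\varphi L).
\end{align*}
Yano's formula \cite{Ya} gives $\int_\Sigma\big(\Ric^\Sigma(V,V)+\tr(\varphi L\varphi L)\big)=0$. Therefore
\[
\frac12\int_\Sigma|\varphi L-L\varphi|^2=\int_\Sigma\big(|L|^2-h\lambda-2(n-1)\big).
\]
The right side is the same for $A$ and $T$, and the left side vanishes for $T$. Hence $\varphi L=L\varphi$ on $\Sigma$.

The kernels of the $\Box^p_{A,0}$ determine the Betti numbers of $A$. Thus $A$ is connected and $H_1(A,\Sigma;\mathbb R)\cong H^{2n-1}(A;\mathbb R)=0$, so $\Sigma$ is connected. By Okumura's theorem \cite{Ok}, a connected real hypersurface of $\CP^n$ with $\varphi L=L\varphi$ is an open part of a tube about a linear subspace. Both sides of such a tube are solid tubes. So $A$ is the solid tube of some radius $r\in(0,\pi/2)$ about some $\CP^k$. For this tube,
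\[
\lambda=2\cot2r,\qquad h=\lambda+2(n-k-1)\cot r-2k\tan r.
\]
These two numbers determine $r$ and $k$, and they agree with those of $T$.
\end{proof}

\section{Open problems}

\begin{enumerate}
\item Does \eqref{eq:limit} hold for submanifolds with corners, or for sets of positive reach? The right side is defined for such sets, but Theorem \ref{thm:heat} is not available.
\item Can the Alesker product be described directly in terms of the operators of Theorem \ref{thmC}? This might give a heat equation proof of the isomorphism $\KLK(M)\cong\operatorname{Val}^{\mathrm U(n)}$ of \cite{BFSW}.
\item Suppose that a linear combination of magnetic heat coefficients defines a smooth valuation on every K\"ahler manifold of a given dimension. Must this valuation belong to $\KLK$?
\end{enumerate}

\end{document}
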